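\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathbb{A}}
\newcommand{\ci}{\mathbb{C}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\su}{\mathbb{S}}
\renewcommand{\j}{\mathbf{j}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
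\newcommand{\bs}{{\tiny$\blacksquare$}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The optimal angle of a slice regular semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni and Recupero proved that slice regular semigroups are the semigroups generated by spherical sectorial operators. We find the optimal form of this theorem. From the sector and the constant $K$ in the spherical resolvent estimate we compute the best angle of the semigroup, and we show that the semigroup grows at most like the inverse square root of the distance from that angle. Both results are sharp over the quaternions and over every Clifford algebra $\erre_n$. The best angle is strictly smaller than the classical one: the gain $\arcsin(1/K)$ of the complex theory is asymptotically divided by $2$ in Banach modules and by $\sqrt2$ in Hilbert modules. We also find the best angle when only the spherical quasi-resolvent is estimated, and we prove a converse which preserves the angle, the vertex and the constant. The generation theorems hold for alternative *-algebras of scalars.
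\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of the angle in the noncommutative setting}

Let $\B$ be a closed densely defined operator on a complex Banach space, and suppose that $\|(\lambda-\B)^{-1}\|\le K/|\lambda|$ for $|\arg\lambda|<\pi/2+\delta$, where $0\le\delta<\pi/2$ and $K>1/\cos\delta$. A Neumann series enlarges the sector and shows that $\B$ generates a holomorphic semigroup of angle
\begin{equation}\label{classical}
 \delta+\arcsin(1/K).
\end{equation}
Multiplication by a complex number shows that no larger angle can be guaranteed. We refer to \cite{ABHN,EN} for the general theory, and to \cite{HL,Sch} for quantitative estimates.

For a right linear operator $\A$ on a Banach two-sided module over the quaternions $\quat$, spectral theory rests on the operator $\Delta_q(\A):=\A^2-2\re(q)\A+|q|^2\Id$ (cf.\ \cite{CSS}). The \emph{spherical resolvent set} $\rho_s(\A)$ consists of those $q$ for which $\Delta_q(\A)$ has a bounded inverse $\Q_q(\A)$, called the \emph{spherical quasi-resolvent}. The role of the Cauchy kernel is played by the \emph{spherical resolvent operator}
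\[
 \C_q(\A):=\Q_q(\A)\,\overline q-\A\Q_q(\A).
\]
Generation theorems in this setting were obtained by Colombo and Sabadini \cite{CS}. Spherical sectorial operators were introduced by Ghiloni and Recupero \cite{GR16}, who identified the corresponding semigroups in \cite{GR18}. Write $\Omega_\psi:=\{q\ne0:\arg(q)<\psi\}$. Part (a) of \cite[Theorem 7.1]{GR18} says that, if $\A$ is densely defined, $\delta>0$, $\omega+\Omega_{\pi/2+\delta}\subseteq\rho_s(\A)$ and
\begin{equation}\label{intro-est}
 \|\C_q(\A)\|\le\frac{K}{|q-\omega|}\qquad\forall q\in\omega+\Omega_{\pi/2+\delta},
\end{equation}
then $\A$ generates a right slice regular semigroup $\T$ of angle $\delta$, and $e^{-\omega\re(q)}\|\T(q)\|$ is bounded on each smaller sector. Part (b) says that the generator of an exponentially bounded right slice regular semigroup satisfies \eqref{intro-est} for some unspecified angle and constant.

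It is natural to ask which angle \eqref{intro-est} really guarantees, how fast $\T$ may grow near that angle, and whether the converse can be made exact. The classical argument does not answer the first question. Indeed, a Neumann series for $\C_q(\A)$ involves the slice product, for which the operator norm is not submultiplicative. Colombo and Gantner \cite{CG} already observed that the usual lower bound for the resolvent in terms of the distance from the spectrum has no pointwise quaternionic counterpart. Later work of Ghiloni and Recupero gives half-plane estimates for $\Q_q(\A)$ when $\A$ is a generator \cite{GR21}, and a neighbourhood of $q$ in $\rho_s(\A)$ whose size is controlled by $\|\Q_q(\A)\|$ \cite{GR24}. As far as we know, the three questions have not been answered.

\subsection{A solution of the problem}

In the quaternionic case our results read as follows. The symbol $\odot$ denotes the slice product.

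\medskip
\noindent\textbf{Theorem H$^*$.} \textit{Let $\A$ be a closed densely defined right linear operator on a Banach two-sided $\quat$-module, and let $\omega\in\erre$.}

\textit{{\rm(a)} Let $0\le\delta<\pi/2$ and $K>1/\cos\delta$, and let $\eta$ be the unique solution in $]\delta,\pi/2[$ of
\begin{equation}\label{intro-eta}
 \sup_{u\ge0}\ \frac12\left(\frac1{|1-ue^{i(\eta-\delta)}|}+\frac1{|1+ue^{i(\eta+\delta)}|}\right)=K .
\end{equation}
If \eqref{intro-est} holds, then $\A$ generates a right slice regular semigroup $\T$ of angle $\eta$, and
\[
 \|\T(q)\|\le\frac{C(\delta,K)}{(\eta-\arg(q))^{1/2}}\,e^{\omega\re(q)}\qquad\forall q\in\Omega_\eta .
\]
For every such $\delta$ and $K$ there is an example in which $\eta$ cannot be increased and the exponent $1/2$ cannot be lowered.}

\textit{{\rm(b)} Let $0<\delta\le\pi/2$ and $M\ge1$. Then $\A$ generates a right slice regular semigroup with $\|\T(q)\|\le Me^{\omega\re(q)}$ on $\Omega_\delta$ if and only if $\omega+\Omega_{\pi/2+\delta}\subseteq\rho_s(\A)$ and $\|\C_q(\A)^{\odot n}\|\le M/d(q)^n$ on this set for all $n\ge1$, where $d(q)$ is the distance from $q$ to its complement.}
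\medskip

If the arithmetic mean in \eqref{intro-eta} is replaced by the maximum, one gets \eqref{classical}. We prove that two other means also give optimal angles. The quadratic mean does so for Hilbert modules. The geometric mean does so when \eqref{intro-est} is replaced by $\|\Q_q(\A)\|\le K^2/|q-\omega|^2$, a condition that does not involve the left multiplication. For $\delta=0$ the picture is the following.
\[
\begin{array}{l|l|l}
 \text{estimate}&\text{mean}&\text{optimal angle}\\ \hline
 \text{complex resolvent}&\text{maximum}&\arcsin(1/K)\\
 \C_q(\A),\text{ Hilbert modules}&\text{quadratic}&\arccos\frac12\big(1+\sqrt{1-K^{-2}}\big)\\
 \C_q(\A),\text{ Banach modules}&\text{arithmetic}&\sim1/(2K)\text{ as }K\to\infty\\
 \Q_q(\A)&\text{geometric}&\frac12\arcsin(K^{-2})
\end{array}
\]
In particular, the classical angle \eqref{classical} fails in quaternionic Hilbert modules for every $K>1/\cos\delta$. The growth exponent $1/2$ is valid in all three noncommutative cases. We prove its optimality only for \eqref{intro-est} in Banach modules.

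The general statements are Theorems \ref{main} and \ref{optimal}. The generation theorems need the estimates on a single slice, and they apply to one-sided modules and to the octonions.

We work with the stem functions of Ghiloni and Perotti \cite{GP}, viewed as operators on a complexification. This point of view is not new (cf.\ \cite{Kap,Vas} and the abstract setting of \cite{CGKS}). Once the right seminorm is chosen, it reduces part (b) to the classical Laplace and Post--Widder formulas. The main work lies in part (a). There we extract from \eqref{intro-est} certain rational functions of $\A$ which are contractions, and we expand the resolvent in their powers. The resulting square root is akin to the growth of powers under the strong Kreiss condition \cite{LN}. The extremal operators are built by a device in the spirit of Berg's gradual exchange technique \cite{Ber}.

\subsection{Structure of the paper}

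Section \ref{S2} fixes the scalars, the spaces and the notation for slice functions. Section \ref{S3} expresses spherical resolvents and slice regular semigroups through the complexification. The optimal angles are defined in Section \ref{S4}. Section \ref{S5} contains the main theorem and its proof, and Section \ref{S6} is devoted to the extremal operators.

\section{Preliminaries}\label{S2}

\subsection{Scalars and spaces}

In the whole paper
\[
\begin{gathered}
 \text{\emph{$\alg$ is a finite dimensional real alternative *-algebra with unit,}}\\
 \text{\emph{and $\su:=\{q\in\alg:q^c=-q,\ q^2=-1\}$ is nonempty.}}
\end{gathered}
\]
For $z=r+si\in\ci$ and $\j\in\su$ we put $z_\j:=r+s\j$ and $\ci_\j:=\{z_\j:z\in\ci\}$. The \emph{quadratic cone} is $Q_\alg:=\bigcup_\j\ci_\j$. If $q=z_\j$, we set $|q|:=|z|$, $\re(q):=\re z$ and $\arg(q):=|\arg z|$. For $\psi\in\,]0,\pi]$ let
\[
 D_\psi:=\{z\in\ci\setminus\{0\}:|\arg z|<\psi\},\qquad \Omega_\psi:=\{z_\j:z\in D_\psi,\ \j\in\su\}.
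\]

\begin{Def}
A \emph{Banach $\alg$-space} is a real Banach space $X$ with an $\erre$-linear map $a\mapsto L_a$ from $\alg$ to $\Lin(X)$ such that $L_1=\Id$, $L_\j^2=-\Id$ for $\j\in\su$, and $\|L_qx\|=|q|\|x\|$ for $q\in Q_\alg$ and $x\in X$. It is a \emph{Hilbert $\alg$-space} if its norm comes from a scalar product.
\end{Def}

The Banach two-sided modules of \cite{GR18} are examples, with $L_ax=ax$ (cf.\ \cite[Lemma 3.3]{GR18}). So are one-sided quaternionic Banach spaces, with the multiplication they carry, and Lebesgue spaces of octonion-valued functions. From now on $X$ is a Banach $\alg$-space and operators on $X$ are $\erre$-linear.

\subsection{Complexification and slice functions}

We norm $X_\ci:=X\oplus iX$ by $\|x+iy\|:=\sup_t\|x\cos t+y\sin t\|$. When $X$ is assumed to be Hilbert, we use the Hilbert norm of $X_\ci$ instead. In both cases conjugation is isometric, and an operator on $X$ has the same norm as its complexification, with which we identify it. Each $F\in\Lin(X_\ci)$ is uniquely of the form $F_1+iF_2$ with $F_1,F_2\in\Lin(X)$, and $\overline F=F_1-iF_2$. For $\j\in\su$ define
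\[
 F^\j:=F_1+F_2L_\j\in\Lin(X),\qquad \|F\|_\j:=\|F^\j\| .
\]
A direct computation gives
\begin{equation}\label{rules}
 (zF)^\j=F^\j L_{z_\j},\qquad \overline F^{\,\j}=F^{-\j},\qquad (FG^\j)^\j=(FG)^\j .
\end{equation}
Hence $\|\cdot\|_\j$ is a complex seminorm on $\Lin(X_\ci)$. It satisfies $\|F\|_\j\le2\|F\|$, and it equals the norm on $\Lin(X)$.

\begin{Lem}\label{contr}
Suppose that $\|F\|_\j\le K$ and $\|F\|_{-\j}\le K$. Then $\|\alpha F+\beta\overline F\|\le K$ in each of the following cases:
\begin{itemize}
\item[(i)] $|\alpha|=1/2$ and $\beta=\overline\alpha$;
\item[(ii)] $X$ is Hilbert and $|\alpha|^2+|\beta|^2=1/2$.
\end{itemize}
In particular $\|F\|\le2K$.
\end{Lem}

\begin{proof}
Case (i) follows from $\alpha F+\overline{\alpha F}=(\alpha F)^\j+(\alpha F)^{-\j}$. It gives $\|F_1\|,\|F_2\|\le K$, hence the last assertion. In case (ii) the operator $L_\j$ is orthogonal, so
\[
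 F_1F_1^*+F_2F_2^*=\tfrac12\big(F^\j(F^\j)^*+F^{-\j}(F^{-\j})^*\big).
\]
Thus the row operator $(F_1\ F_2)$ has norm at most $K$. It remains to note that $\alpha F+\beta\overline F=(\alpha+\beta)F_1+i(\alpha-\beta)F_2$ and $|\alpha+\beta|^2+|\alpha-\beta|^2=1$.
\end{proof}

Let $D\subseteq\ci$ be open and invariant under conjugation. A \emph{stem function} is a map $\mathcal F:D\to\Lin(X_\ci)$ with $\mathcal F(\overline z)=\overline{\mathcal F(z)}$. It induces the \emph{right slice function} $\mathsf F(z_\j):=\mathcal F(z)^\j$, which is \emph{right slice regular} if $\mathcal F$ is holomorphic. The stem function is recovered by
\begin{equation}\label{recover}
 \mathcal F_1(z)=\tfrac12\big(\mathsf F(z_\j)+\mathsf F(\overline z_\j)\big),\qquad
 \mathcal F_2(z)=-\tfrac12\big(\mathsf F(z_\j)-\mathsf F(\overline z_\j)\big)L_\j .
\end{equation}
The \emph{slice product} $\mathsf F\odot\mathsf G$ is the slice function induced by $\mathcal F\mathcal G$. On two-sided modules these are the definitions of \cite{GR18}.

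\section{Spherical resolvents and slice regular semigroups}\label{S3}

Throughout this section
\[
 \text{\emph{$\A$ is a closed operator on $X$, and $\R(\lambda):=(\lambda-\A_\ci)^{-1}$ for $\lambda\in\rho(\A_\ci)$,}}
\]
where $\A_\ci$ is the complexification of $\A$.

\subsection{Spherical resolvent operators}

For $q\in Q_\alg$ we define $\Delta_q(\A)$ on $D(\A^2)$, the set $\rho_s(\A)\subseteq Q_\alg$ and $\Q_q(\A)$ as in the Introduction. We put $\sigma_s(\A):=Q_\alg\setminus\rho_s(\A)$ and $\C_q(\A):=\Q_q(\A)L_{q^c}-\A\Q_q(\A)$.

\begin{Lem}\label{dict}
A point $q=\lambda_\j$ lies in $\rho_s(\A)$ if and only if $\lambda\in\rho(\A_\ci)$. In this case
\[
 \Q_q(\A)=\R(\lambda)\R(\overline\lambda),\qquad \C_q(\A)^{\odot n}=(\R(\lambda)^n)^\j\quad\forall n\ge1 .
\]
\end{Lem}

\begin{proof}
The set $\rho(\A_\ci)$ is invariant under conjugation, and $\Delta_q(\A)=(\lambda-\A_\ci)(\overline\lambda-\A_\ci)$ on $D(\A_\ci^2)$. This gives the ``if'' part and the first formula. Conversely, if $\Delta_q(\A)$ is bijective, then $\lambda-\A_\ci$ is onto. It is injective too, since its kernel lies in that of $\Delta_q(\A)$. Finally $\R(\lambda)=(\overline\lambda-\A_\ci)\Q_q(\A)$, so $\R$ is the stem function of $q\mapsto\C_q(\A)$.
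\end{proof}

\begin{Lem}\label{QtoR}
Suppose that $]0,\infty[\ \subseteq\rho_s(\A)$ and $\|\Q_r(\A)\|\le N/r^2$ for all $r>0$. Then, for every nonzero $q=\lambda_\j\in\rho_s(\A)$,
\[
 \|\lambda\R(\lambda)\|\le N+2(1+2N)\,|q|^2\|\Q_q(\A)\| .
\]
\end{Lem}

\begin{proof}
Since $\R'(r)=-\Q_r(\A)$, the norm limit $Z:=\lim_{s\to\infty}\R(s)$ exists and $\|\R(r)-Z\|\le N/r$. Letting $s\to\infty$ in $\R(r)\R(s)=(\R(r)-\R(s))/(s-r)$, we get $\R(r)Z=0$. Thus $Z=0$ and $\|\R(r)\|\le N/r$. Now take $r=|\lambda|$ in the identity
\[
 \R(\lambda)=\R(r)+(r-\lambda)\R(\lambda)\R(r)=\R(r)+(r-\lambda)\Q_q(\A)\big(\Id+(\overline\lambda-r)\R(r)\big). \qedhere
\]
\end{proof}

\subsection{Slice regular semigroups}

\begin{Def}[cf.\ \cite{GR18}]
Let $\delta\in\,]0,\pi/2]$. A map $\T:\Omega_\delta\cup\{0\}\to\Lin(X)$ is a \emph{right slice regular semigroup of angle $\delta$} if:
\begin{itemize}
\item[(i)] $\T$ is right slice regular on $\Omega_\delta$ and $\T(0)=\Id$;
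\item[(ii)] $\T(q)x\to x$ as $q\to0$ in $\Omega_{\delta'}$, for all $x\in X$ and $\delta'<\delta$;
\item[(iii)] $\T(q+q')=(\T\odot\T(q'))(q)$ whenever $q,q',q+q'\in\Omega_\delta$ and $qq'=q'q$. Here $\T(q')$ is regarded as a constant function.
\end{itemize}
Its \emph{generator} is that of the strongly continuous semigroup $\T|_{[0,\infty[}$.
\end{Def}

A \emph{holomorphic semigroup of angle $\delta$} on $X_\ci$ is a strongly continuous semigroup with a holomorphic extension $\cT$ to $D_\delta$ which tends strongly to $\Id$ as $z\to0$ in each smaller sector. We use the following classical facts (cf.\ \cite[Section 3.7]{ABHN} and \cite[Section II.4.a]{EN}).
\begin{itemize}
\item[(C1)] Such a semigroup satisfies $\cT(z+w)=\cT(z)\cT(w)$. On each smaller sector, $\|\cT(z)\|\le Me^{\omega\re z}$ for suitable $M$ and $\omega$.
\item[(C2)] A densely defined $\A_\ci$ generates a holomorphic semigroup of angle $\delta$ which is bounded on each smaller sector if and only if $D_{\pi/2+\delta}\subseteq\rho(\A_\ci)$ and $\lambda\R(\lambda)$ is bounded on $D_{\pi/2+\delta'}$ for each $\delta'<\delta$.
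\item[(C3)] In that case, if $|\theta|<\delta$ and $\re(\lambda e^{i\theta})>0$, then
\begin{equation}\label{laplace}
 \R(\lambda)^n=\frac{e^{in\theta}}{(n-1)!}\int_0^\infty t^{n-1}e^{-\lambda te^{i\theta}}\cT(te^{i\theta})\,dt .
\end{equation}
Moreover, if $a>0$ and $\pi/2+|\arg z|<\psi<\pi/2+\delta$, then
\begin{equation}\label{cauchy}
 \cT(z)=\frac1{2\pi i}\int_{a+\partial D_\psi}e^{z\lambda}\R(\lambda)\,d\lambda ,
\end{equation}
the path being oriented upwards.
\end{itemize}

\begin{Lem}\label{semidict}
The operator $\A$ generates a right slice regular semigroup $\T$ of angle $\delta$ if and only if $\A_\ci$ generates a holomorphic semigroup $\cT$ of angle $\delta$. In this case $\cT$ is the stem function of $\T$.
\end{Lem}

\begin{proof}
If $\T$ is given, its stem function is a holomorphic extension of the complexification of $\T|_{[0,\infty[}$. It has the required strong limit at $0$ by \eqref{recover}.

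Conversely, let $\cT$ be given. It is real on $]0,\infty[$, so it is a stem function by the identity principle. Put $\T(z_\j):=\cT(z)^\j$ and $\T(0):=\Id$. Then
\[
 \T(z_\j)x-x=(\cT_1(z)x-x)+\cT_2(z)L_\j x .
\]
The set $\{L_\j x:\j\in\su\}$ is bounded and lies in a finite dimensional space, so (ii) follows.

The points $q,q'$ in (iii) lie in a common slice. Indeed, let $q=r+s\j$ and $q'=r'+s'\k$ with $ss'\ne0$. Then $\j\k=\k\j$, and $(s\j+s'\k)^2\in\erre$ because $q+q'\in Q_\alg$. Hence $\j\k\in\erre$, and $\k=-\j(\j\k)\in\ci_\j$ by alternativity. Writing $q=z_\j$ and $q'=w_\j$, we obtain from \eqref{rules} and (C1)
\[
 (\T\odot\T(q'))(q)=(\cT(z)\cT(w)^\j)^\j=\cT(z+w)^\j=\T(q+q'). \qedhere
\]
\end{proof}

\begin{Rem}\label{reductions}
(i) Replacing $\A$ by $\A-\omega\Id$, with $\omega$ real, translates the spherical resolvents by $\omega$. By \eqref{rules}, it multiplies $\|\T(q)\|$ by $e^{-\omega\re(q)}$. So we may take $\omega=0$ in the proofs.

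(ii) If $X$ is a two-sided module and $\A$ is right linear, then $\R(\lambda)$, $\cT(z)$, their real and imaginary parts, and $L_\j$ commute with the right multiplications. Thus $\Q_q(\A)$, $\C_q(\A)$ and $\T(q)$ are right linear, as required in \cite{GR18}. \bs
\end{Rem}

\section{The optimal angles}\label{S4}

In this section
\[
 0\le\delta<\pi/2,\qquad \varphi:=\pi/2+\delta,\qquad K_0:=1/\cos\delta=1/\sin\varphi .
\]
Let $g_\pm(w):=(1-we^{\mp i\varphi})^{-1}$. We consider four means of $|g_+|$ and $|g_-|$:
\[
 \Phi_0:=|g_+g_-|^{1/2},\qquad \Phi_p:=\Big(\frac{|g_+|^p+|g_-|^p}2\Big)^{1/p}\ \ (p=1,2),\qquad \Phi_\infty:=\max|g_\pm| ,
\]
and we set
\[
 \kappa_p(\psi):=\sup_{u\ge0}\Phi_p(ue^{i\psi}),\qquad \varphi<\psi<2\pi-\varphi .
\]
Since $\Phi_p(0)=1$ and $\Phi_p$ vanishes at infinity, the supremum is attained at some $u>0$ whenever it exceeds $1$.

\begin{Lem}\label{kappa}
The function $\kappa_p$ is continuous. For each $K>K_0$ there is a unique $\Theta\in\,]\varphi,\pi[$ with $\kappa_p(\Theta)=K$. Moreover:
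\begin{itemize}
\item[(i)] $\kappa_p<K$ on $]\Theta,2\pi-\Theta[$, and $\kappa_p(2\pi-\Theta)=K$;
\item[(ii)] $\kappa_p(\psi)-K\ge(K-K_0)(\Theta-\psi)/(\pi-\Theta)$ for $\varphi<\psi<\Theta$;
\item[(iii)] if $\delta>0$, then $\Theta\to\pi$ as $K\downarrow K_0$.
\end{itemize}
\end{Lem}

\begin{proof}
The functions $\zeta\mapsto g_\pm(e^\zeta)$ are holomorphic and bounded on closed substrips of $\varphi<\im\zeta<2\pi-\varphi$. Apply the three lines theorem to their product if $p=0$, and to the $\ci^2$-valued function $(g_+,g_-)$ otherwise. It shows that $\kappa_p$ is log-convex, hence convex and continuous. Also $\kappa_p$ is symmetric about $\pi$, it tends to $\infty$ as $\psi\downarrow\varphi$, and $\kappa_p(\pi)=\sup_u|1+ue^{i\varphi}|^{-1}=K_0$. Convexity now gives the existence and uniqueness of $\Theta$, together with (i) and (ii).

For (iii) it suffices to show that $\kappa_p(\psi)>K_0$ when $\varphi<\psi<\pi$. Take $w=\cos\varphi+iy$ with $y=\cos\varphi\tan\psi\in\,]0,\sin\varphi[$. Then $\arg w=\psi$ and
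\[
 \Phi_p(w)^2\ge|g_+(w)g_-(w)|=(\sin^2\varphi-y^2)^{-1}>K_0^2. \qedhere
\]
\end{proof}

\begin{Def}
With $\Theta$ as in Lemma \ref{kappa}, we set $\eta_p(\delta,K):=\Theta-\pi/2$.
\end{Def}

Thus $\delta<\eta_p<\pi/2$, and $\eta_1$ is the solution of \eqref{intro-eta}.

\begin{Example}
For $\varphi<\psi<\pi$ and $u>0$ we have $|g_-(ue^{i\psi})|<|g_+(ue^{i\psi})|$ and $|g_-(ue^{i\psi})|\le K_0$. Moreover $\sup_u|g_+(ue^{i\psi})|=1/\sin(\psi-\varphi)$. It follows that
\[
 \eta_0<\eta_1<\eta_2<\eta_\infty=\delta+\arcsin(1/K).
\]
Since $2^{-1/p}|g_+|\le\Phi_p\le2^{-1/p}|g_+|+|g_-|$ for $p=1,2$, it also follows that
\[
 \frac{2^{-1/p}}{K}\le\sin(\eta_p-\delta)\le\frac{2^{-1/p}}{K-K_0}\qquad(p=1,2).
\]
If $\delta=0$ and $w=ue^{i(\pi/2+\eta)}$, then
\[
 \Phi_0(w)^{-2}=|1-u^2e^{2i\eta}|,\qquad \Phi_2(w)^{-2}=1+u^2+\frac{4\cos^2\eta}{1+u^2}-4\cos^2\eta .
\]
Minimizing in $u$ gives $\sin2\eta_0=K^{-2}$ with $\eta_0<\pi/4$, and $4\cos\eta_2(1-\cos\eta_2)=K^{-2}$ with $\eta_2<\pi/3$. These are the values listed in the Introduction. \bs
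\end{Example}

\section{Spherical sectorial operators and slice regular semigroups}\label{S5}

Throughout this section
\[
 \text{\emph{$\A$ is closed and densely defined, and $\omega\in\erre$ and $\j\in\su$ are fixed.}}
\]
Given $\delta\in[0,\pi/2[$ and $K>0$, we consider three hypotheses. Each includes $\omega+\Omega_{\pi/2+\delta}\subseteq\rho_s(\A)$, and each estimate is required only for $q\in(\omega+\Omega_{\pi/2+\delta})\cap\ci_\j$.
\begin{itemize}
\item[(H$_0$)] $\|\Q_q(\A)\|\le K^2/|q-\omega|^2$.
\item[(H$_1$)] $\|\C_q(\A)\|\le K/|q-\omega|$.
\item[(H$_2$)] $X$ is Hilbert and (H$_1$) holds.
\end{itemize}
We can now state the main theorem.

\begin{Thm}\label{main}
{\rm(a)} Let $\delta\in[0,\pi/2[$, $K>1/\cos\delta$ and $p\in\{0,1,2\}$. Assume {\rm(H$_p$)} and put $\eta:=\eta_p(\delta,K)$. Then $\omega+\Omega_{\pi/2+\eta}\subseteq\rho_s(\A)$, and $\A$ generates a right slice regular semigroup $\T$ of angle $\eta$. There is a constant $C$, depending only on $\delta$ and $K$, such that
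\begin{alignat}{2}
 \|\C_{\omega+q}(\A)\|&\le\frac{C}{|q|\,(\pi/2+\eta-\arg(q))}&\qquad&\forall q\in\Omega_{\pi/2+\eta},\label{mainC}\\
 \|\T(q)\|&\le\frac{C\,e^{\omega\re(q)}}{(\eta-\arg(q))^{1/2}}&&\forall q\in\Omega_\eta.\label{mainT}
\end{alignat}

{\rm(b)} Let $\delta\in\,]0,\pi/2]$ and $M\ge1$. For $q\in\omega+\Omega_{\pi/2+\delta}$ put
\[
 d(q):=|q-\omega|\cos\big(\max\{\arg(q-\omega)-\delta,\,0\}\big).
\]
Then the following assertions are equivalent.
\begin{itemize}
\item[(i)] $\A$ generates a right slice regular semigroup $\T$ of angle $\delta$, with $\|\T(q)\|\le Me^{\omega\re(q)}$ for all $q\in\Omega_\delta\cap\ci_\j$.
\item[(ii)] $\omega+\Omega_{\pi/2+\delta}\subseteq\rho_s(\A)$, and $\|\C_q(\A)^{\odot n}\|\le M/d(q)^n$ for all $n\ge1$ and all $q\in(\omega+\Omega_{\pi/2+\delta})\cap\ci_\j$.
\end{itemize}
They imply $\|\Q_q(\A)\|\le M/d(q)^2$ on $\omega+\Omega_{\pi/2+\delta}$.
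\end{Thm}

\begin{Rem}\label{range}
(i) If $\delta>0$ and (H$_p$) holds with $K\le1/\cos\delta$, then (a) applies with every constant larger than $1/\cos\delta$. By Lemma \ref{kappa}(iii), the semigroup has the maximal angle $\pi/2$. We claim no rate of growth in this case.

(ii) For $0\le\delta'<\delta$ we have $d(q)\ge|q-\omega|\sin(\delta-\delta')$ on $\omega+\Omega_{\pi/2+\delta'}$. So in \cite[Theorem 7.1(b)]{GR18} one can take every angle below the one on which $\T$ is exponentially bounded, with an explicit constant. \bs
\end{Rem}

Applying Theorem \ref{main} on smaller sectors, and gluing by the identity principle, we obtain the following qualitative statement.

\begin{Cor}
For $\delta\in\,]0,\pi/2]$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $\A$ generates a right slice regular semigroup $\T$ of angle $\delta$, and $e^{-\omega\re(q)}\|\T(q)\|$ is bounded on $\Omega_{\delta'}$ for each $\delta'<\delta$.
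\item[(ii)] $\omega+\Omega_{\pi/2+\delta}\subseteq\rho_s(\A)$, and $|q|\,\|\C_{\omega+q}(\A)\|$ is bounded on $\Omega_{\pi/2+\delta'}$ for each $\delta'<\delta$.
\item[(iii)] The same as {\rm(ii)}, with $|q|^2\|\Q_{\omega+q}(\A)\|$ in place of $|q|\,\|\C_{\omega+q}(\A)\|$.
\end{itemize}
\end{Cor}

The two parts of Theorem \ref{main} are proved in the next two subsections, with $\omega=0$.

\subsection{From spherical sectoriality to slice regularity}

Assume the hypotheses of part (a). We keep the notation of Section \ref{S4}, so that $\Theta=\pi/2+\eta$. The letter $C$ denotes constants depending only on $p$, $\delta$ and $K$.

By Lemmas \ref{contr}, \ref{dict} and \ref{QtoR}, there is $N=N(K)$ with $\|\lambda\R(\lambda)\|\le N$ on $D_\varphi$. The resolvent is unbounded near any point of the spectrum. Hence the rays $\arg\lambda=\pm\varphi$ lie in $\rho(\A_\ci)$, and the estimates in (H$_p$) persist on them by continuity. The usual Neumann series gives
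\begin{equation}\label{near}
 \|\lambda\R(\lambda)\|\le2N\qquad\text{if }\lambda\ne0\text{ and }|\arg\lambda|\le\varphi+1/(2N).
\end{equation}
For $r>0$ put $\B_r:=\A_\ci/r$. Then $g_\pm(\B_r)=\lambda\R(\lambda)$ with $\lambda=re^{\pm i\varphi}$.

Consider the following families of rational functions:
\begin{align*}
 \cH_0&:=\{g_+g_-/K^2\},\\
 \cH_1&:=\{(\alpha g_++\overline\alpha g_-)/K:\ |\alpha|=1/2\},\\
 \cH_2&:=\{(\alpha g_++\beta g_-)/K:\ |\alpha|^2+|\beta|^2=1/2\}.
\end{align*}
The maximum of $|h(w)|$ over $h\in\cH_p$ is $\Phi_p(w)/K$ if $p=1,2$, and $(\Phi_0(w)/K)^2$ if $p=0$. By (H$_p$) and Lemmas \ref{contr} and \ref{dict},
\begin{equation}\label{hcontr}
 \|h(\B_r)\|\le1\qquad\forall h\in\cH_p,\quad\forall r>0 .
\end{equation}

Every $h\in\cH_p$ has the form $c_+g_++c_-g_-$ with $|c_\pm|\le C$; for $p=0$ this follows by partial fractions. For $\nu\neq e^{\pm i\varphi}$ define
\[
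 k_r(\nu):=c_+e^{-i\varphi}g_+(\nu)g_+(\B_r)+c_-e^{i\varphi}g_-(\nu)g_-(\B_r).
\]
This operator maps $X_\ci$ into $D(\A_\ci)$ and commutes with $\B_r$. Moreover $(\nu-\B_r)k_r(\nu)=h(\nu)-h(\B_r)$. If $|h(\nu)|>1$, the right-hand side is invertible by \eqref{hcontr}. Therefore $r\nu\in\rho(\A_\ci)$ and
\begin{equation}\label{expansion}
 \R(r\nu)=\frac1r\sum_{n\ge1}h(\nu)^{-n}\,h(\B_r)^{n-1}k_r(\nu).
\end{equation}

\begin{Prop}\label{res}
We have $D_\Theta\subseteq\rho(\A_\ci)$ and
\[
 \|\lambda\R(\lambda)\|\le\frac{C}{\Theta-|\arg\lambda|}\qquad\forall\lambda\in D_\Theta .
\]
\end{Prop}

\begin{proof}
By symmetry and \eqref{near}, it suffices to consider a ray $\arg\lambda=\psi$ with $\varphi+1/(2N)<\psi<\Theta$. Choose $\nu$ on this ray with $\Phi_p(\nu)=\kappa_p(\psi)$. Then choose $h\in\cH_p$ with $|h(\nu)|\ge\kappa_p(\psi)/K$. By Lemma \ref{kappa}(ii), $|h(\nu)|-1\ge(\Theta-\psi)/C$. The ray makes an angle at least $1/(2N)$ with the rays through $e^{\pm i\varphi}$. Hence $|\nu g_\pm(\nu)|\le C$ and $\|\nu k_r(\nu)\|\le C$. Now \eqref{expansion} gives $\|r\nu\,\R(r\nu)\|\le C/(\Theta-\psi)$ for every $r>0$.
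\end{proof}

By (C2), $\A_\ci$ generates a holomorphic semigroup $\cT$ of angle $\eta$. To estimate it we use the oscillation of the terms of \eqref{expansion}.

\begin{Prop}\label{growth}
We have $\|\cT(z)\|\le C(\eta-|\arg z|)^{-1/2}$ for all $z\in D_\eta$.
\end{Prop}

\begin{proof}
Positive multiples of $\A$ also satisfy (H$_p$), and $\cT$ is a stem function. So we may assume that $z=e^{-i(\eta-\eps)}$ with $0<\eps\le\eta$.

\emph{Step 1: the extremal function.} Choose $w_0$ with $\arg w_0=\Theta$ and $\Phi_p(w_0)=K$, and $h\in\cH_p$ with $|h(w_0)|=1$. These choices depend only on $p,\delta,K$. By Lemma \ref{kappa}(i), $|h|\le1$ on $\Sigma:=\ci\setminus D_\Theta$. The function $h$ is not constant, since it vanishes at infinity. Hence, for small complex $y$,
\[
 \log\frac{h(w_0(1+y))}{h(w_0)}=cy^l+O(y^{l+1}),\qquad c\ne0,\quad l\ge1 .
\]
For small $y$ with $\im y\ge0$ the point $w_0(1+y)$ lies in $\Sigma$. Thus $\re(cy^l)\le0$ on the whole upper half-plane. This forces $l=1$ and $c=i\sigma$ with $\sigma>0$. So there are $y_0,C_1>0$ such that
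\begin{equation}\label{local}
 h(w_0(1+y))=h(w_0)e^{i\sigma y+E(y)},\qquad|E(y)|\le C_1|y|^2\qquad(|y|\le y_0),
\end{equation}
with $E$ holomorphic. We take $y_0$ so small that $g_\pm(w_0(1+y))$ are bounded for $|y|\le y_0$. Put $a:=(25C_1+1)/(\sigma\sin\Theta)$.

\emph{Step 2: the path.} Proposition \ref{res} gives $\|\R(\lambda)\|\le C/\operatorname{dist}(\lambda,\Sigma)$. So $\R$ is bounded by $C$ on the closure of $a+D_\Theta$. By dominated convergence we may let $\psi\uparrow\Theta$ in \eqref{cauchy}.

On the lower ray $\lambda=a+se^{-i\Theta}$ we have $|e^{z\lambda}|\le e^{a-s\sin(2\eta-\eps)}$. Since $\eta\le2\eta-\eps\le2\eta<\pi$, this ray contributes at most $C$. On the upper ray $\lambda(s):=a+se^{i\Theta}$ we have
\[
 e^{z\lambda(s)}=e^{za}\,e^{-s\sin\eps}\,e^{is\cos\eps}.
\]
Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\sum_{m\in\mathbb Z}\chi(\cdot-m)=1$. Put
\[
 \chi_m(s):=\chi(\sqrt s-m),\qquad I_m:=\int_0^\infty\chi_m(s)\,e^{z\lambda(s)}\R(\lambda(s))\,ds,\qquad m\ge0 .
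\]
The terms with $m<m_0:=\max\{8,a,5/y_0\}$ contribute at most $C$. We claim that
\begin{equation}\label{Im}
 \|I_m\|\le Ce^{-(m^2\sin\eps)/2}\qquad\forall m\ge m_0 .
\end{equation}
Summing \eqref{Im} gives $C\eps^{-1/2}$, which proves the proposition.

\emph{Step 3: proof of \eqref{Im}.} Let $r:=m^2/|w_0|$ and let $s$ vary in the complex disc $U_m:=\{|s-m^2|\le4m\}$. Then
\[
 \nu(s):=\lambda(s)/r=w_0(1+y),\qquad y=\frac{s-m^2+ae^{-i\Theta}}{m^2},\qquad|y|\le\frac5m .
\]
By \eqref{local},
\[
 h(\nu(s))=h(w_0)e^{-i\sigma}\,e^{i\sigma s/m^2}\,e^{\gamma(s)},\qquad\gamma(s):=i\sigma ae^{-i\Theta}/m^2+E(y).
\]
The choice of $a$ gives $\re\gamma\ge1/m^2$ on $U_m$. In particular $|h(\nu(s))|\ge e^{1/m^2}$ for real $s\in U_m$, so \eqref{expansion} converges uniformly there. Together with \eqref{hcontr} it yields
\begin{equation}\label{series}
 \|I_m\|\le\frac C{m^2}\sum_{n\ge1}\Big\|\int\chi_m(s)\,e^{i\xi_ns}\,G_n(s)\,ds\Big\|,
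\end{equation}
where
\[
 \xi_n:=\cos\eps-n\sigma/m^2,\qquad G_n(s):=e^{-s\sin\eps}e^{-n\gamma(s)}k_r(\nu(s)).
\]
The function $G_n$ is holomorphic on $U_m$. There $\|G_n\|\le Ce^{-(m^2\sin\eps)/2}$ uniformly in $n$, because $\re s\ge m^2/2$. The support of $\chi_m$ lies in $|s-m^2|\le3m$, and $|\chi_m^{(l)}|\le Cm^{-l}$ for $l\le2$. Cauchy's inequalities therefore give
\[
 \|(\chi_mG_n)^{(l)}\|\le Cm^{-l}e^{-(m^2\sin\eps)/2},\qquad l=0,1,2 .
\]
Estimating directly, or after two integrations by parts, we see that the $n$-th term of the sum in \eqref{series} is at most
\[
 \frac{Cm\,e^{-(m^2\sin\eps)/2}}{1+m^2\xi_n^2}.
\]
The numbers $m\xi_n$ form an arithmetic progression with step $\sigma/m$. Hence $\sum_n(1+m^2\xi_n^2)^{-1}\le Cm$, and \eqref{Im} follows.
\end{proof}

Theorem \ref{main}(a) follows from Propositions \ref{res} and \ref{growth}, Lemmas \ref{dict} and \ref{semidict}, and the inequality $\|F\|_\k\le2\|F\|$, valid for every $\k\in\su$.

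\subsection{From slice regularity to spherical sectoriality}

\begin{proof}[Proof of Theorem \ref{main}(b)]
For $\lambda\in D_{\pi/2+\delta}$ we have
\[
 d(\lambda_\j)=\sup_{|\theta|<\delta}\re(\lambda e^{i\theta}).
\]
Assume (i). The stem function satisfies $\|\cT(z)\|_{\pm\j}\le M$ on $D_\delta$, so it is bounded by Lemma \ref{contr}. By Lemma \ref{semidict} and (C2), $D_{\pi/2+\delta}\subseteq\rho(\A_\ci)$. The integral \eqref{laplace} converges in norm, and we may apply the complex seminorm $\|\cdot\|_\j$ to it. This gives $\|\R(\lambda)^n\|_\j\le M/(\re(\lambda e^{i\theta}))^n$. Optimizing in $\theta$ and using Lemma \ref{dict}, we get (ii). In the same way, the formula
\[
 \R(\lambda)\R(\overline\lambda)=\int_0^\infty\!\!\int_0^\infty e^{-\lambda te^{i\theta}-\overline\lambda t'e^{-i\theta}}\,\cT(te^{i\theta}+t'e^{-i\theta})\,dt\,dt'
\]
gives $\|\Q_q(\A)\|=\|\R(\lambda)\R(\overline\lambda)\|_\j\le M/d(q)^2$.

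Assume (ii). The case $n=1$ and Lemma \ref{contr} give $\|\R(\lambda)\|\le2M/d(\lambda_\j)$. By Remark \ref{range}(ii), (C2) and Lemma \ref{semidict}, $\A$ generates a right slice regular semigroup of angle $\delta$. Fix $z\in D_\delta$ and put $\lambda_n:=n/z$, so that $d((\lambda_n)_\j)=|\lambda_n|$. By \eqref{laplace},
\[
 (\lambda_n\R(\lambda_n))^n=\frac{n^n}{(n-1)!}\int_0^\infty s^{n-1}e^{-ns}\,\cT(sz)\,ds .
\]
The weights are probability densities which concentrate at $s=1$. The function $s\mapsto\cT(sz)$ is bounded and norm continuous on $]0,\infty[$. So the right-hand side tends to $\cT(z)$ in norm. The left-hand side has seminorm $\|\cdot\|_\j$ at most $M$. Hence $\|\T(z_\j)\|\le M$.
\end{proof}

\section{Extremal operators}\label{S6}

Throughout this section
\[
 \text{\emph{$\alg$ is one of the Clifford algebras $\erre_1=\ci$, $\erre_2=\quat$, $\erre_3,\dots$,}}
\]
and $\delta\in[0,\pi/2[$, $K>K_0$. We keep the notation of Section \ref{S4}.

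As in \cite{GR18}, $\alg$ carries the Clifford conjugation and the Clifford operator norm $|\cdot|$. A Banach two-sided module is a bimodule with a complete norm satisfying $\|ax\|,\|xa\|\le|a|\|x\|$. When $\alg$ is used as a space of vectors, we give it the Euclidean norm. It is then such a module, and multiplication by $\j\in\su$ is orthogonal and skew-symmetric.

\begin{Thm}\label{optimal}
Let $p\in\{0,1,2\}$ and $\eta:=\eta_p(\delta,K)$. There is a closed densely defined right linear operator $\A$ on a Banach two-sided $\alg$-module which satisfies {\rm(H$_p$)} with $\omega=0$ for every $\j\in\su$, and such that
\[
 \{q\in Q_\alg\setminus\{0\}:\arg(q)=\pi/2+\eta\}\subseteq\sigma_s(\A).
\]
Its semigroup $\T$ does not extend to a right slice regular semigroup of angle larger than $\eta$. If $p=1$, then $\A$ can be chosen so that, for some $c>0$,
\begin{equation}\label{lower}
 \sup_{q\in\Omega_\theta}\|\T(q)\|\ge c\,(\eta-\theta)^{-1/2}\qquad\forall\theta\in\,]0,\eta[\,.
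\end{equation}
\end{Thm}

\subsection{From real operators to right linear operators}

The idea is to place a finite dimensional operator on a real line $\erre v$, which every $L_\j$ moves to an orthogonal position. The operator on $v^\perp$ must then be chosen so that the constant $K$ is not spoiled. Let $H$ be the real Hilbert space $L^2(0,\infty;\alg)$, with $L_a$ the pointwise left multiplication. Put $v(x):=\sqrt2e^{-x}$.

\begin{Lem}\label{exchange}
For every $\tau>0$ there is a self-adjoint operator $\D$ on $H$ such that $\D v=0$, $\D\ge1$ on $v^\perp$, and
\[
 \|\lambda(\lambda+\D)^{-1}\|_\j\le K_0+\tau\qquad\text{if }\arg\lambda=\varphi\text{ and }\j\in\su .
\]
\end{Lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\alg$ onto $\erre$. Define
\[
 (Vf)(x):=\int_0^xe^{y-x}\,\Pi f(y)\,dy,\qquad U:=\Id-2V .
\]
On real-valued functions, $U$ multiplies the Laplace transform by the Blaschke factor $(\zeta-1)/(\zeta+1)$. On their orthogonal complement it is the identity. So $U$ is an isometry of $H$ onto $v^\perp$. Given $N>0$, let $\mathsf M$ be the multiplication by $e^{Nx}$, and put $\D:=U\mathsf MU^*$. Then $\D$ is self-adjoint, $\D v=0$ and $\D\ge1$ on $v^\perp$.

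Let $f$ be a continuous real function on $[0,\infty[$ with $|f(b)|\le C_0\min\{b/r,r/b\}$ for some $r>0$. Then $f(\D)=Uf(\mathsf M)U^*$. The square of the Hilbert--Schmidt norm of $Vf(\mathsf M)$ equals
\[
 \frac12\int_0^\infty f(e^{Ny})^2\,dy\le\frac1{2N}\int_0^\infty f(b)^2\,\frac{db}b\le\frac{C_0^2}{2N}.
\]
Consequently $\|f(\D)-f(\mathsf M)\|\le2\|(U-\Id)f(\mathsf M)\|\le4C_0/\sqrt{2N}$. Since $f(\mathsf M)$ commutes with $J:=L_\j$, we get the commutator estimate
\begin{equation}\label{comm}
 \|[f(\D),J]\|\le6C_0/\sqrt N .
\end{equation}

Now let $\lambda=re^{i\varphi}$ and write $\lambda/(\lambda+b)=f_1(b)+if_2(b)$. We have $|\lambda+b|\ge\max\{r,b\}\sin\varphi$. Hence $f_1^2+f_2^2\le K_0^2$ and $|f_2(b)|\le K_0\min\{b/r,r/b\}$. So \eqref{comm} applies to $f_2$ with $C_0=K_0$, and to $f_1f_2$ with $C_0=K_0^2$. Writing $f_l$ for $f_l(\D)$, the operator $G:=(\lambda(\lambda+\D)^{-1})^\j=f_1+f_2J$ satisfies
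\[
 GG^*=f_1^2+f_2^2+[f_2,J]f_1+f_1[f_2,J]-[f_1f_2,J].
\]
Thus $\|G\|^2\le K_0^2(1+18/\sqrt N)$, and it suffices to take $N$ large.
\end{proof}

\begin{Prop}\label{transfer}
Let $\A_0$ be an operator on a finite dimensional real normed space $Y$, with no complex eigenvalue in $\overline{D_\varphi}$. Put $F(\lambda):=\lambda(\lambda-\A_0)^{-1}=F_1+iF_2$, and let $K'<K$. Suppose that one of the following conditions holds for all $\lambda$ with $\arg\lambda=\varphi$:
\begin{itemize}
\item[$(p=1)$] $\|F_1\cos t+F_2\sin t\|\le K'$ for all $t\in\erre$;
\item[$(p=2)$] $Y$ is Euclidean and $\|F_1F_1^*+F_2F_2^*\|^{1/2}\le K'$.
\end{itemize}
Then there is a closed densely defined right linear operator $\A$ on a Banach two-sided $\alg$-module $X$ which satisfies {\rm(H$_p$)} with $\omega=0$ for every $\j\in\su$. Moreover $\A\iota=\iota\A_0$ for an $\erre$-linear isometry $\iota:Y\to X$.
\end{Prop}

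\begin{proof}
Let $X:=H\otimes Y\otimes\alg$, the tensor products being over $\erre$. We use the projective norm if $p=1$ and the Hilbert norm if $p=2$. Both norms are complete, as $Y\otimes\alg$ is finite dimensional. For both, a tensor product of operators has norm at most the product of the norms. Let $\alg$ act from the left on $H$ and from the right on the last factor. Then $X$ is a Banach two-sided module. Our operators act as the identity on the last factor, which we omit.

Choose $\tau$ with $K_0+\tau<K$ and let $\D$ be given by Lemma \ref{exchange}. Let $P$ be the orthogonal projection of $H$ onto $\erre v$. For a large $S>0$ put
\[
 \A:=P\otimes\A_0-S^2\D\otimes\Id,\qquad\iota(y):=v\otimes y\otimes1 .
\]
Then $\A$ is closed, densely defined and right linear, and $\A\iota=\iota\A_0$. With $G(\lambda):=\lambda(\lambda+S^2\D)^{-1}$ we have
\begin{equation}\label{split}
 \lambda\R(\lambda)=P\otimes F(\lambda)+(G(\lambda)-P)\otimes\Id
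 =G(\lambda)\otimes\Id+P\otimes(F(\lambda)-\Id).
\end{equation}
This function is holomorphic and bounded on $D_\varphi$, and continuous up to the boundary rays.

Let $\arg\lambda=\varphi$ and $\j\in\su$. The operator $(P\otimes F)^\j$ sends $f\otimes y$ to
\[
 v\otimes\big(\langle f,v\rangle F_1-\langle f,L_\j v\rangle F_2\big)y ,
\]
and the vectors $v,L_\j v$ are orthonormal. For the projective norm this gives $\|P\otimes F\|_\j\le\sup_t\|F_1\cos t+F_2\sin t\|$. For the Hilbert norm, the product of $(P\otimes F)^\j$ with its adjoint is $P\otimes(F_1F_1^*+F_2F_2^*)$. In both cases $\|P\otimes F\|_\j\le K'$.

If $|\lambda|\le S$, then $\|G(\lambda)-P\|\le K_0/S$, and the first form of \eqref{split} gives $\|\lambda\R(\lambda)\|_\j\le K'+2K_0/S$. If $|\lambda|\ge S$, then $F(\lambda)-\Id=O(1/S)$. The second form and Lemma \ref{exchange} give $\|\lambda\R(\lambda)\|_\j\le K_0+\tau+O(1/S)$, uniformly in $\lambda$ and $\j$.

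So, for large $S$, $\|\lambda\R(\lambda)\|_\j\le K$ on the ray $\arg\lambda=\varphi$ for all $\j$. By \eqref{rules} the same holds on the ray $\arg\lambda=-\varphi$. The Phragm\'en--Lindel\"of principle, applied to the complex seminorm $\|\cdot\|_\j$, extends the bound to $D_\varphi$. By Lemma \ref{dict}, this is (H$_p$).
\end{proof}

\subsection{Growth near the optimal angle}

In this subsection $p=1$, $\eta=\eta_1(\delta,K)$ and $\Theta=\pi/2+\eta$. Positive constants $c,C$ depend only on $\delta$ and $K$. Put $f_\psi(u):=\Phi_1(ue^{i\psi})$.

\begin{Lem}\label{gauss}
There are $\ell\in\,]0,1]$, $c>0$ and $\eps_0\in\,]0,\pi-\Theta[$ with the following property. For all $\psi\in[\Theta,\Theta+\eps_0]$ and $r>0$ there is $x_*\in I:=[1,1+\ell]$ such that
\[
 f_\psi(x/r)\le\kappa_1(\psi)\,e^{-c(x-x_*)^2}\qquad\forall x\in I .
\]
\end{Lem}

\begin{proof}
We first show that $f_\Theta''(u)<0$ at every maximum point $u>0$. Write $2f_\Theta=d_1^{-1}+d_2^{-1}$, where $d_l:=|u-e^{i\beta_l}|$, $\beta_1:=\Theta-\varphi$ and $\beta_2:=\Theta+\varphi$. With $y_l:=(\cos\beta_l-u)/d_l$, the first three derivatives of $d_l^{-1}$ are
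\[
 y_ld_l^{-2},\qquad(3y_l^2-1)d_l^{-3},\qquad3(5y_l^3-3y_l)d_l^{-4}.
\]
Since $\cos\beta_1>\cos\beta_2$, we have $b:=d_1/d_2<1$. The equation $f_\Theta'(u)=0$ reads $y_1=-b^2y_2$. Substituting, we obtain
\[
 2f_\Theta'''(u)=3d_1^{-4}\,b^2(1-b^2)(3+5b^2y_2^2)\,y_2 .
\]
If $f_\Theta''(u)=0$ at a maximum point, then $f_\Theta'''(u)=0$ as well. This gives $y_1=y_2=0$, which contradicts $\cos\beta_1>\cos\beta_2$.

The maximum points form a compact subset of $]0,\infty[$. Also $f_\psi\to1<K$ at $0$ and $f_\psi\to0$ at infinity, uniformly for $\psi$ near $\Theta$. By compactness and the continuity of $\kappa_1$, there are $\tau,c_1,\eps_0>0$ such that
\[
 u^2f_\psi''(u)\le-c_1\quad\text{whenever }\psi\in[\Theta,\Theta+\eps_0]\text{ and }f_\psi(u)\ge\kappa_1(\psi)-2\tau .
\]
The functions $wg_\pm'(w)=g_\pm(w)^2-g_\pm(w)$ are bounded on $\ci\setminus D_\Theta$. Hence $|uf_\psi'(u)|\le C$. Choose $\ell\le1$ with $C\ell\le\tau$, and let $\tilde f(x):=f_\psi(x/r)$.

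The oscillation of $\tilde f$ on $I$ is at most $\tau$. So either $\tilde f\le\kappa_1(\psi)-\tau$ on $I$, or $\tilde f''\le-c_1/4$ on $I$. Let $x_*$ be a maximum point of $\tilde f$ on $I$. In both cases $\tilde f(x)\le\kappa_1(\psi)-c_2(x-x_*)^2$ on $I$, with $c_2:=\min\{\tau,c_1/8\}$. Since $\kappa_1(\psi)\le K$, the lemma follows with $c=c_2/K$.
\end{proof}

\begin{Prop}\label{finite}
For every sufficiently small $\eps>0$ there is an operator $\A_0$ which satisfies the hypotheses of Proposition \ref{transfer} with $p=1$ and has the eigenvalue $e^{i(\Theta+\eps)}$. Moreover
\[
 \big\|\tfrac12(e^{z\A_0}+e^{\overline z\A_0})\big\|\ge c\,\eps^{-1/2}\qquad\text{for some $z$ with }|\arg z|=\eta-\eps .
\]
\end{Prop}

\begin{proof}
Put $\psi:=\Theta+\eps$ and $K':=\kappa_1(\psi)<K$. Let
\[
 x_k:=1+\pi\eps k,\qquad\mu_k:=x_ke^{i\psi},\qquad0\le k\le k_0:=\lfloor\ell/(\pi\eps)\rfloor .
\]
Let $Y$ be the real vector space of complex functions on $\{x_0,\dots,x_{k_0}\}$, and let $\A_0$ multiply the $k$-th value by $\mu_k$. Its complex eigenvalues are the $\mu_k$ and their conjugates. If $\lambda=re^{i\varphi}$, then $(F_1\cos t+F_2\sin t)/K'$ is the multiplication by
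\begin{equation}\label{generators}
 h_{r,t}(x):=\frac{e^{-it}g_+(xe^{i\psi}/r)+e^{it}g_-(xe^{i\psi}/r)}{2K'} .
\end{equation}
Let $\mathcal W$ be the set of finite products of the functions \eqref{generators}, the empty product $1$ included. Define
\[
 \Lambda(y):=\sqrt\eps\sum_{k=0}^{k_0}(-1)^ky(x_k),\qquad\|y\|:=\max_k|y(x_k)|+\sup_{w\in\mathcal W}|\Lambda(wy)| .
\]
Since $|h_{r,t}|\le1$, this is a norm on $Y$ for which multiplication by $h_{r,t}$ is a contraction. Thus the hypotheses of Proposition \ref{transfer} hold.

We claim that $\|1\|\le C$. Clearly $|\Lambda(1)|\le\sqrt\eps$. On $I$ we have $|h_{r,t}(x)|\le f_\psi(x/r)/K'$ and $|h_{r,t}'|\le C$. By Lemma \ref{gauss}, a product $w$ of $n\ge1$ factors satisfies
\[
 |w(x)|\le e^{-cn(x-\overline x)^2}\qquad\forall x\in I,
\]
where $\overline x$ is the average of the points $x_*$ of the factors. If $n\ge1/\eps$, this gives
\[
 \sum_k|w(x_k)|\le1+\frac{C}{\eps\sqrt n}\le\frac C{\sqrt\eps}.
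\]
If $n<1/\eps$, we apply the same Gaussian bound to the products of $n-1$ factors that occur in $w'$. We get $\int_I|w'|\le C\sqrt n$. Pairing consecutive terms,
\[
 \Big|\sum_k(-1)^kw(x_k)\Big|\le1+\int_I|w'|\le\frac C{\sqrt\eps}.
\]
In both cases $|\Lambda(w)|\le C$, and the claim is proved.

Now take $z:=e^{-i(\eta-\eps)}/(\eps\cos2\eps)$. Then
\[
 e^{z\mu_k}=e^{i/\eps}(-1)^ke^{-x_k\tan(2\eps)/\eps},\qquad|e^{\overline z\mu_k}|\le e^{-\sin(2\eta)/\eps}.
\]
The operator $\frac12(e^{z\A_0}+e^{\overline z\A_0})$ sends $1$ to the function $y(x_k)=\frac12(e^{z\mu_k}+e^{\overline z\mu_k})$. For small $\eps$ we have $x_k\tan(2\eps)/\eps\le6$. Hence
\[
 \|y\|\ge|\Lambda(y)|\ge\tfrac12\sqrt\eps\,(k_0+1)\big(e^{-6}-e^{-\sin(2\eta)/\eps}\big)\ge c\,\eps^{-1/2}.
\]
Since $\|1\|\le C$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

Let $\Theta=\pi/2+\eta_p(\delta,K)$. For each small $\eps>0$ we first exhibit a right linear operator $\A_\eps$ which satisfies (H$_p$) for every $\j$, and whose complexification has the eigenvalue $\mu:=e^{i(\Theta+\eps)}$.

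If $p=0$, let $\A_\eps$ be the left multiplication by $\mu_\k$ on $\alg$, for some $\k\in\su$. For $q=\lambda_\j$ we have
\[
 |q|^2\|\Q_q(\A_\eps)\|=\Big|\frac{\lambda^2}{(\lambda-\mu)(\lambda-\overline\mu)}\Big| .
\]
On the rays $\arg\lambda=\pm\varphi$ this equals $\Phi_0(\mu/|\lambda|)^2\le K^2$. The Phragm\'en--Lindel\"of principle gives (H$_0$).

If $p=2$, let $\A_0$ be the multiplication by $\mu$ on the Euclidean plane $Y=\ci$. For $\lambda=re^{i\varphi}$, the operators $F_1$ and $F_2$ are the multiplications by the values of $(g_++g_-)/2$ and $(g_+-g_-)/(2i)$ at $\mu/r$. Hence $F_1F_1^*+F_2F_2^*=\Phi_2(\mu/r)^2\,\Id$. Proposition \ref{transfer} applies with $K'=\kappa_2(\Theta+\eps)<K$ and provides $\A_\eps$.

If $p=1$, we obtain $\A_\eps$ by applying Proposition \ref{transfer} to the operator of Proposition \ref{finite}.

Now let $\A$ be the $\ell^2$-direct sum of the operators $r\A_{1/n}$, where $r$ runs over the positive rationals and $n$ over the large integers. It is closed, densely defined and right linear, and it satisfies (H$_p$) for every $\j$. The spectrum of $\A_\ci$ is closed and contains all the points $re^{i(\Theta+1/n)}$. So it contains the ray $\arg\lambda=\Theta$, and Lemma \ref{dict} gives the stated inclusion.

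Suppose that $\T$ extended to an angle larger than $\eta$. By (C1) and Theorem \ref{main}(b), we would have $\omega+\Omega_{\pi/2+\eta'}\subseteq\rho_s(\A)$ for some $\omega\in\erre$ and $\eta'>\eta$. This is impossible, because that set contains all points of large modulus with argument $\Theta$.

Finally let $p=1$. On the summand $\A_{1/n}$, the relation $\A\iota=\iota\A_0$ and \eqref{cauchy} give $\cT(z)\iota=\iota e^{z\A_0}$. Let $z$ be the point of Proposition \ref{finite}, so that $|\arg z|=\eta-1/n$. By \eqref{recover},
\[
 \max\{\|\T(z_\j)\|,\|\T(\overline z_\j)\|\}\ge\|\cT_1(z)\|\ge c\sqrt n .
\]
For $\theta$ close to $\eta$, choose $n$ with $1/(n+1)\le\eta-\theta<1/n$. Then $z_\j,\overline z_\j\in\Omega_\theta$, and \eqref{lower} follows. For the remaining values of $\theta$ it holds with a smaller $c$, because the supremum is at least $1$. \qed

\end{document}
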